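\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\BZ{\mathbb Z}
\def\ve{\varepsilon}

\begin{document}

\title[Angles, cycles and the stable coefficients of the Jones polynomial]{Angles, cycles and the stable coefficients of the Jones polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Garoufalidis, Norin and Vuong for the
first four stable coefficients of the colored Jones polynomial of an
alternating link. Drawing the reduced Tait graph with straight edges turns the
linear form in the state sum into a weighted sum of angles. This shows that
the only nonzero face colorings that matter come from a single cycle of length
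three or four. The zero coloring is handled by an expansion over sets of
edges, in which leaves cancel by an identity of Euler.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec.intro}

\subsection{The stable coefficients of an alternating link}

This paper gives a new proof of a theorem of Garoufalidis, Norin and
Vuong~\cite{GNV}, which computes a quantum invariant of an alternating link by
counting small induced subgraphs of a plane graph. The theorem is a statement
about an explicit $q$-series, and no knot theory is needed to follow the proof.

Let $L$ be an alternating link. Normalize its colored Jones polynomials to be
$1$ on the unknot, and divide each one by its lowest term. As the color grows,
these polynomials converge coefficientwise to a power series, by results of
Armond~\cite{Ar} and Garoufalidis--L\^e~\cite{GL}. The limit depends only on
the reduced Tait graph $G$ of $L$, a simple plane graph~\cite{AD,GL}. For
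connected $G$ it is the Nahm sum~\cite{GL,GV}
\begin{equation}
\label{eq.defphi}
\Phi_G(q)=(q)_\infty^{c_2}\sum_{(a,b)}(-1)^{B(a,b)}
\frac{q^{\frac12 A(a,b)+\frac12 B(a,b)}}{\prod_{(p,v)}(q)_{a_p+b_v}} \,.
\end{equation}
Here $c_2$ is the number of edges, $(q)_m=\prod_{i=1}^m(1-q^i)$, and $a$ and
$b$ color the faces and the vertices of $G$ by integers. The rest of the
notation is defined in Section~\ref{sub.states}. The \emph{stable
coefficients} $\phi_k$ are given by $\Phi_G(q)=\sum_{k\ge0}\phi_kq^k$.

\subsection{The formula for $\phi_3$}

Let $c_1$, $c_2$ and $c_3$ be the numbers of vertices, edges and $3$-cycles of
$G$. Let $c_{41}$ be the number of induced $4$-cycles, and $c_{42}$ the number
of subgraphs isomorphic to the complete graph $K_4$.

\begin{theorem}[{\cite[Thm.1.3]{GNV}}]
\label{thm.1}
For every simple plane graph $G$,
\begin{equation}
\label{eq.main}
\Phi_G(q)=(1-q)^{1-c_1+c_2}(1-q^2)^{c_3}(1-q^3)^{c_3-c_{41}+2c_{42}}+O(q^4)\,.
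\end{equation}
Equivalently, $\phi_0=1$, $\phi_1=c_1-c_2-1$,
$\phi_2=\frac12\big((c_2-c_1)^2+c_2-c_1\big)-c_3$ and
\begin{equation}
\label{eq.phi3}
\phi_3=c_{41}-2c_{42}+(c_2-c_1)c_3+\frac{(c_2-c_1)-(c_2-c_1)^3}{6}\,.
\end{equation}
\end{theorem}

The values of $\phi_0,\phi_1,\phi_2$ are due to Dasbach--Lin~\cite{DL}, and
Garoufalidis--Vuong~\cite{GV} rederived them from~\eqref{eq.defphi}. The only
earlier proof of~\eqref{eq.phi3} that we know is the one
in~\cite[Sec.4]{GNV}. It lists the states with $A+B=6$ in seven cases, with
nested subcases, by removing boundary faces one at a time. It relies
on~\cite{GV} for four lemmas and for the list of states with $A+B\le4$, and it
ends with identities among the counts of three-vertex subgraphs.

\subsection{Plan of the proof}

We group the terms of~\eqref{eq.defphi} by the face coloring $a$, and obtain
all four coefficients together. Two observations replace the case analysis.
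\begin{itemize}
\item[(a)] In a straight-line drawing of $G$, the form $B$ is a weighted sum
of angles (Lemma~\ref{lem.AB}). It follows that modulo $q^4$ only $a=0$ and
the indicator functions of the interiors of $3$-cycles and $4$-cycles
contribute (Lemma~\ref{lem.cycle}).
\item[(b)] The contribution of $a=0$ is a sum over sets of edges in which
leaves cancel. Modulo $q^4$, only the empty set and the triangles remain
(Lemma~\ref{lem.zero}).
\end{itemize}
The contribution of a cycle is divisible by $q^2$, so at most two of its
coefficients are needed, and these can be read off directly.

Apart from the definition of $\Phi_G(q)$, we use two classical facts. The
first is the theorem of Wagner and F\'ary~\cite{Wa,Fa}: \emph{every simple
plane graph can be redrawn with straight, noncrossing edges, keeping the cyclic
order of the edges at each vertex and the unbounded face.} A short proof is
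in~\cite{Wo}. The second is Euler's identity~\cite[Cor.2.2]{An}, in the form
\begin{equation}
\label{eq.euler}
\sum_{j\ge0}\frac{q^{(i+1)j}}{(q)_j}=\frac{(q)_i}{(q)_\infty}
\qquad (i\ge0)\,.
\end{equation}

Both observations have precedents in other settings. Angle structures govern
the convergence of the 3D index in the work of Garoufalidis~\cite{Ga}, and the
expansion in (b) is an instance of the loop series of
Chertkov--Chernyak~\cite{CC}. Our last step, Lemma~\ref{lem.four}, is the same
cancellation as in~\cite[Lem.4.1]{GNV}, and we include its proof.

\section{The $q$-series $\Phi_G(q)$}
\label{sec.review}

\subsection{Admissible states}
\label{sub.states}

In this section we recall the definition of $\Phi_G(q)$
from~\cite{GL,GV,GNV}. A single vertex has $\Phi=1$, and $\Phi$ extends from
connected graphs to all graphs by the rule for split links,
$(1-q)\Phi_{G_1\sqcup G_2}=\Phi_{G_1}\Phi_{G_2}$. The product
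in~\eqref{eq.main} has the same two properties. So from now on $G=(V,E)$ is a
connected simple plane graph with at least one edge. Bridges and cut vertices
are allowed.

Fix a root $v_\infty$ on the unbounded face $p_\infty$, and let
$V'=V\setminus\{v_\infty\}$. The edges at a vertex $v$ cut a small disk around
$v$ into $\deg(v)$ sectors, called \emph{corners}. We write $(p,v)$ for a
corner at $v$ that lies in the face $p$; if $v$ is a cut vertex, there may be
several. Let $l(p)$ be the number of corners in $p$.

An \emph{admissible state} $(a,b)$ consists of integers $a_p$ and $b_v$, one
for each face and each vertex, such that $a_{p_\infty}=0$, $b_{v_\infty}=0$ and
$$
x_\kappa:=a_p+b_v\ge0 \qquad\text{for every corner } \kappa=(p,v)\,.
$$
In~\eqref{eq.defphi} the sum runs over admissible states, the product runs over
corners, and
\begin{equation}
\label{eq.defAB}
A=\sum_{(p,v)}\big(a_p^2+2a_pb_v\big)+2\sum_{vw\in E}b_vb_w\,,\qquad
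B=2\sum_{v}b_v+\sum_p\big(l(p)-2\big)a_p\,.
\end{equation}

\subsection{A formula for $A$ and $B$}

By the Wagner--F\'ary theorem we may assume that the edges of $G$ are
straight. Each corner $\kappa$ then has an angle $\theta_\kappa\in(0,2\pi]$.
Each edge $vw$ has two \emph{sides}, and each side joins a corner at $v$ to a
corner at $w$ in the same face.

\begin{lemma}
\label{lem.AB}
For every admissible state,
\begin{equation}
\label{eq.AB}
A=\sum_{\text{sides }\kappa\kappa'}x_\kappa x_{\kappa'}\,,\qquad\qquad
B=\frac1\pi\sum_{\text{corners }\kappa}\theta_\kappa x_\kappa\,.
\end{equation}
\end{lemma}

\begin{proof}
For $A$, expand the products $(a_p+b_v)(a_p+b_w)$. A face $p$ has $l(p)$
sides, a corner is an end of two sides, and an edge has two sides, so we
get~\eqref{eq.defAB}.

For $B$, compare the coefficients of $b_v$ and $a_p$. The angles at a vertex
add up to $2\pi$. The boundary walk of a bounded face $p$ turns by
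$\pi-\theta_\kappa$ at the corner $\kappa$. Its total turning is $2\pi$, since
pushing it slightly into $p$ makes it a simple closed curve. So the angles in
$p$ add up to $(l(p)-2)\pi$. The unbounded face does not matter, because
$a_{p_\infty}=0$.
\end{proof}

All terms in~\eqref{eq.AB} are nonnegative. (For other nonnegative expressions
of $A$ and $B$, see~\cite[Sec.3]{GV}.) The numbers $x_\kappa$ determine the
state, so only finitely many states have $B$ below a given bound. Since $A+B$
is even by~\eqref{eq.defAB}, the sum~\eqref{eq.defphi} converges in
$\BZ[\![q]\!]$ and may be rearranged freely. We write
\begin{equation}
\label{eq.Z}
\Phi_G(q)=(1-q)^{c_2-|V'|}\sum_aZ_a\,,\qquad
Z_a=(1-q)^{|V'|}\Big(\frac{(q)_\infty}{1-q}\Big)^{c_2}
\sum_b\frac{(-1)^Bq^{(A+B)/2}}{\prod_\kappa(q)_{x_\kappa}}\,,
\end{equation}
where the last sum is over all $b$ such that $(a,b)$ is admissible.

\section{The series $\Phi_G(q)$ modulo $q^4$}
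\label{sec.proof}

\subsection{Analysis of face colorings}

In this section we find the $Z_a$ that are nonzero modulo $q^4$, and compute
them. For a cycle $C$ of $G$, let $a^C$ be the coloring that is $1$ on the
faces inside $C$ and $0$ on the others, and let $Z_C=Z_{a^C}$. A
\emph{triangle} means any $3$-cycle, whether or not it bounds a face. For a
triangle $T$, let $\ve(T)\in\{0,1\}$ be the number of its vertices that are not
in $V'$.

\begin{lemma}
\label{lem.cycle}
If an admissible state has $a\neq0$ and $A+B\le6$, then $a=a^C$ for a cycle
$C$ of length $3$ or $4$.
\end{lemma}

\begin{proof}
Let $H$ be the set of edges across which $a$ jumps. It is nonempty, since
$a\ne0$ and $a_{p_\infty}=0$. If $a$ jumps by $j>0$ across an edge, then both
corners on the higher side have $x_\kappa\ge j$, because those on the lower
side have $x_\kappa\ge0$. By Lemma~\ref{lem.AB}, this edge contributes at least
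$j^2$ to $A$, and $B>0$. So the squares of the jumps add up to at most $5$.

The signed jumps around a vertex add up to zero. Thus $H$ has no vertex of
degree one, and contains a cycle $C$, of length $l\ge3$. Since $4+1+1>5$, every
jump has size $1$, and so all degrees in $H$ are even. Then $H\setminus C$ has
even degrees and at most two edges, so it is empty. Hence $a=\sigma a^C$ with
$\sigma=\pm1$.

At the vertices of $C$, all corners on the higher side of $C$ have
$x_\kappa\ge1$. Their angles add up to $(l-2)\pi$ if this side is the inside,
and to $(l+2)\pi$ if it is the outside. Lemma~\ref{lem.AB} gives
$6\ge A+B\ge l+(l-2\sigma)$. Therefore $\sigma=1$ and $l\le4$.
\end{proof}

\begin{lemma}
\label{lem.zero}
With the sum taken over the triangles of $G$,
$$
Z_0=1-q^3\sum_T\big(1-\ve(T)\big)+O(q^4)\,.
$$
\end{lemma}

\begin{proof}
For $i,j\ge0$ let
$$
g(i,j)=\frac{(q)_\infty\,q^{ij}}{(1-q)(q)_i(q)_j}-1\,.
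$$
Euler's identity~\eqref{eq.euler} says that
\begin{equation}
\label{eq.leaf}
\sum_{j\ge0}q^jg(i,j)=0\,,
\end{equation}
and from the definition we see that for $i,j\ge1$,
\begin{equation}
\label{eq.order}
g(0,0)=O(q^2),\qquad g(0,j)=g(j,0)=O(q),\qquad g(i,j)=-1+O(q)\,.
\end{equation}
When $a=0$, all $b_v$ are nonnegative and the denominator in~\eqref{eq.Z} is
$\prod_{vw\in E}(q)_{b_v}(q)_{b_w}$. So
$$
Z_0=\sum_b\,\prod_{v\in V'}(1-q)q^{b_v}\prod_{vw\in E}\big(1+g(b_v,b_w)\big)\,.
$$
Expand the last product over subsets $S\subseteq E$, and let $V(S)$ be the set
of endpoints of edges in $S$. The variables $b_v$ with $v\notin V(S)$ drop out,
since $\sum_j(1-q)q^j=1$. This leaves $Z_0=\sum_SW(S)$, where
$W(\emptyset)=1$ and
$$
W(S)=\sum_{(b_v)_{v\in V(S)}}\ \prod_{v\in V(S)\cap V'}(1-q)q^{b_v}
\prod_{vw\in S}g(b_v,b_w)\,.
$$
By~\eqref{eq.order}, each vertex $v\in V(S)$ supplies its own power of $q$ to
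the summand: it supplies $q^{b_v}$ if $b_v>0$, and $q^{\deg_S(v)}$ if $b_v=0$.
So $W(S)=O(q^{|V(S)|})$, and we need only consider nonempty $S$ with at most
three vertices. Such an $S$ is a path or a triangle.

A path has a leaf $v\in V'$, and summing over $b_v$ first gives $W(S)=0$
by~\eqref{eq.leaf}. For a triangle, the summand is $O(q^4)$ unless $b_v=1$ at
all three vertices. That term is present exactly when $\ve(S)=0$, and it equals
$-q^3+O(q^4)$.
\end{proof}

An \emph{inner chord} of a cycle $C$ is an edge that joins two vertices of $C$
through the inside of $C$. For a triangle $T$, let $n(T)$ be the number of
vertices strictly inside $T$ that have a neighbor on $T$, and let $e(T)$ be the
number of edges from these vertices to $T$.

\begin{lemma}
\label{lem.ZC}
(a) For a $4$-cycle $C$, we have $Z_C=q^3+O(q^4)$ if $C$ has no inner chord,
and $Z_C=O(q^4)$ otherwise.
\newline
(b) For a triangle $T$, we have
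$Z_T=-q^2-\big(e(T)-n(T)+\ve(T)\big)q^3+O(q^4)$.
\end{lemma}

\begin{proof}
Let $a=a^C$, where $C$ has length $l$ and $k$ inner chords. Call a corner
\emph{marked} if it is at a vertex of $C$ and lies inside $C$. Put $m_v=b_v+1$
for $v$ strictly inside $C$, and $m_v=b_v$ for all other $v$. A corner $\kappa$
at $v$ then has
$$
x_\kappa=\begin{cases} m_v+1&\text{if $\kappa$ is marked,}\\
m_v&\text{otherwise.}\end{cases}
$$
Every vertex has an unmarked corner, and $v_\infty$ is not strictly inside $C$.
So the state is admissible exactly when $m\ge0$ and $m_{v_\infty}=0$.

Let $|m|=\sum_vm_v$. By Lemma~\ref{lem.AB}, $B=l-2+2|m|$. Both ends of a side
are marked precisely for the $l$ inner sides of $C$ and the $2k$ sides of its
inner chords. So $A\ge l+2k$, with equality at $m=0$. The term of $m$
in~\eqref{eq.Z} therefore has sign $(-1)^l$ and order
$$
\tfrac12(A+B)\ge l-1+k+|m|\,,
$$
again with equality at $m=0$. This proves (a).

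For a triangle $T$ we have $k=0$, and only $|m|\le1$ matters. There are
$3+e(T)$ marked corners, so the term of $m=0$ is $-q^2(1-q)^{-3-e(T)}$. Now let
$|m|=m_v=1$, with $v\in V'$. Then $A-3$ is the number of sides that lead from
$v$ to a marked corner. This number is positive exactly when $v$ is one of the
$3-\ve(T)$ vertices of $T$ in $V'$, or one of the $n(T)$ inside neighbors of
$T$. The term is $O(q^4)$ for these $v$, and $-q^3+O(q^4)$ for all other
$v\in V'$. The factor in front of the sum over $b$ in~\eqref{eq.Z} is
$1-|V'|q+O(q^2)$. Hence
$$
Z_T=-q^2\big(1-|V'|q\big)
\Big(1+\big(3+e(T)\big)q+\big(|V'|-3+\ve(T)-n(T)\big)q\Big)+O(q^4)\,,
$$
which is (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm.1}}

Let $s$ be the number of $4$-cycles with no inner chord. By
Lemma~\ref{lem.cycle}, we obtain $\sum_aZ_a$ modulo $q^4$ by adding the series
in Lemmas~\ref{lem.zero} and~\ref{lem.ZC}. The terms $\ve(T)$ cancel, and
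\begin{equation}
\label{eq.total}
\sum_aZ_a=1-c_3q^2+\Big(-c_3+s-\sum_T\big(e(T)-n(T)\big)\Big)q^3+O(q^4)\,.
\end{equation}

\begin{lemma}
\label{lem.four}
$s-\sum_T\big(e(T)-n(T)\big)=c_{41}-2c_{42}$.
\end{lemma}

\begin{proof}
The left side counts $1$ for each $4$-cycle with no inner chord. It counts
$1-d$ for each triangle together with a vertex inside it that has $d\ge2$
neighbors on it. Each of these objects has four vertices, which induce a
$4$-cycle with $0$, $1$ or $2$ chords. We add up the contributions of each such
induced subgraph.
\begin{itemize}
\item An induced $4$-cycle contributes $1$.
\item With one chord, we have two triangles on a common edge. If they lie on
opposite sides of that edge, the chord is inner and neither triangle encloses
the fourth vertex, so the contribution is $0$. If they lie on the same side,
they are nested and the chord is not inner, so the contribution is $1-1=0$.
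\item A plane $K_4$ is a triangle with the fourth vertex inside it. All its
$4$-cycles have an inner chord, so it contributes $1-3=-2$. \qedhere
\end{itemize}
\end{proof}

Let $\beta=c_2-|V'|=1-c_1+c_2$. Equations~\eqref{eq.Z} and~\eqref{eq.total} and
Lemma~\ref{lem.four} give
$$
\Phi_G(q)=(1-q)^\beta\big(1-c_3q^2-(c_3-c_{41}+2c_{42})q^3\big)+O(q^4)\,,
$$
which is~\eqref{eq.main}. The first four coefficients of this series are
$$
1,\qquad-\beta,\qquad\binom\beta2-c_3,\qquad
-\binom\beta3+(\beta-1)c_3+c_{41}-2c_{42}\,,
$$
and these are the stated values of $\phi_0,\dots,\phi_3$. \qed

\begin{remark}
In~\cite{GL} the sum~\eqref{eq.defphi} is taken without the condition
$b_{v_\infty}=0$, and $\Phi_G(q)$ is $1-q$ times that sum;
see~\cite[Sec.2]{GV}. The proof covers this definition too, with no need to
compare the two. Drop the conditions $b_{v_\infty}=0$ and $m_{v_\infty}=0$, and
take $V'=V$, so that every $\ve(T)$ is $0$. All the lemmas hold with the same
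proofs, and the factor $(1-q)^{c_2-|V'|}$ in~\eqref{eq.Z} becomes
$(1-q)^{\beta-1}$.
\end{remark}

\appendix

\section{Examples}

The table illustrates Lemmas~\ref{lem.zero} and~\ref{lem.ZC}, and is not used
in the proof. All entries are modulo $q^4$. The wheel has four spokes and is
drawn with its hub inside the rim. The last column agrees with the values
in~\cite[App.A]{GNV}, which were computed from colored Jones polynomials.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|c|l|}\hline
G&\beta&Z_0&\text{triangles}&\text{$4$-cycles}&\Phi_G(q)\\ \hline
\text{$3$-cycle}&1&1&-q^2-q^3&0&1-q-q^2\\ \hline
\text{$4$-cycle}&1&1&0&q^3&1-q+q^3\\ \hline
K_{2,3}&2&1&0&3q^3&1-2q+q^2+3q^3\\ \hline
K_4&3&1-q^3&-4q^2-5q^3&0&1-3q-q^2+5q^3\\ \hline
\text{wheel}&4&1-2q^3&-4q^2-2q^3&q^3&1-4q+2q^2+9q^3\\ \hline
\end{array}
$$

\end{document}
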